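\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{d}

\title{A short proof of the density of uniform arithmetic bass notes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hide and Petri that the spectral gaps of closed arithmetic hyperbolic surfaces are dense in $[0,\frac14]$. It shows that the spectral gaps of the finite covers of any closed hyperbolic surface $X$ are dense in $[0,\min\{\lambda_1(X),\frac14\}]$.
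\end{abstract}

\maketitle

\section{Introduction}

The \textbf{spectral gap}, or \textbf{bass note}, of a closed hyperbolic surface $X$ is the first positive eigenvalue $\lambda_1(X)$ of the Laplacian. Sarnak \cite{Sar} has asked which values it takes on arithmetic surfaces. Magee \cite{Mag} showed that in the non-compact case these values are dense in $[0,\frac14]$, and he raised the closed case as an open problem. Hide and Petri \cite{HP} solved it, and the purpose of this note is to give a simpler proof of their result:

\begin{mainthm}[Hide--Petri]\label{thm_main}
The spectral gaps of closed arithmetic hyperbolic surfaces that lie in $[0,\frac14]$ form a dense subset of this interval.
\end{mainthm}

So every point of $[0,\frac14]$ is a limit point of arithmetic bass notes. There are no others, because each genus contains finitely many arithmetic surfaces \cite{Bor} and $\limsup\lambda_1\leq\frac14$ as the genus grows \cite{Hub}.

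We will obtain Theorem \ref{thm_main} by applying the following statement to the Bolza surface.

\begin{mainthm}\label{thm_covers}
Let $X$ be a closed connected orientable hyperbolic surface and set $\Lambda=\min\{\lambda_1(X),\frac14\}$. Then
\[
\big\{\lambda_1(Z):\; Z\to X\text{ a connected finite cover}\big\}\cap[0,\Lambda]
\]
is dense in $[0,\Lambda]$.
\end{mainthm}

The endpoint $\Lambda$ is optimal. In the version stated in \cite{HP}, the role of $\lambda_1(X)$ is played by the least spectral gap of a connected double cover of $X$, which is at most $\lambda_1(X)$.

\subsection{Strategy of proof}

As in \cite{AW,Mag,HP}, we move in small steps from a cover with a large spectral gap to a disconnected one. We start from the earlier theorem of Louder, Magee and Hide that every closed hyperbolic surface has covers with almost no new spectrum below $\frac14$ (Theorem \ref{thm_LM}). Applied twice, it gives covers $Z\to Y\to X$ with near optimal gaps and with $Y$ as large as we like. We know nothing else about these covers. The rest of the proof consists of three elementary facts:
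\begin{enumerate}
\item Changing a cover of $Y$ over a set whose neighborhood takes up a small fraction of $Y$ hardly changes its spectral gap (Proposition \ref{prp_cost}). The reason is that the Poincar\'e inequality \emph{of $Y$ itself} controls the part of an eigenfunction that lives over this neighborhood.
\item Every finite cover of $Y$, of any degree, can be made trivial by a sequence of changes, each of which takes place over six geodesic segments of length at most $\diam(Y)$ (Proposition \ref{prp_path}).
\item The diameter of $Y$ is much smaller than its area (Lemma \ref{lem_diam}), so (1) applies to the changes in (2).
\end{enumerate}

In \cite{HP}, the small steps come from $L^\infty$-bounds on eigenfunctions, which require a large systole and wide collars. These are arranged using tree covers, Mirzakhani's theorem on random pants decompositions and the cycle statistics of random permutations. Fact (1) makes all of this unnecessary. Fact (2) frees us from double covers, and hence from the computer-assisted estimate in \cite[Section 3]{HP}.

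\subsection{Further notes and references}

Theorem \ref{thm_LM} is the only deep result we use. It comes from the strong convergence theorem of Bordenave--Collins \cite{BC} and the method of Hide--Magee \cite{HM}, on which \cite{HP} also relies. It supplies the upper endpoint of the interval but no intermediate value, and it was already available when the problem was posed in \cite{Mag}. Unlike \cite{HP}, we do not obtain a new proof of that endpoint.

Interpolation by local moves is due to Alon--Wei \cite{AW} for regular graphs. It was adapted to surfaces in \cite{Mag,HP} and to three-orbifolds in \cite{HPRT}. These papers control a move through delocalization, under a girth, systole or tangle-freeness hypothesis.

The tools we use are classical. The localization identity \eqref{eq_IMS} is that of Ismagilov--Morgan--Simon--Sigal \cite[Theorem 3.2]{CFKS}, and is also used in \cite{Mag,HP}. Passing to the norm along the fibers is the diamagnetic inequality, going back to Kato \cite{Kat}; Hatcher--Petri \cite{HaP} use it for double covers. That a small subset of an expander has almost no spectrum below the gap is standard, and appears in \cite[Section 3]{AW}. Lemma \ref{lem_comm} can be found in \cite{Ore}, and commutators are a familiar way to extend a cover over a handle (see \cite{EKS}). Lemma \ref{lem_diam} is a weak form of the concentration estimate of Gromov--Milman \cite{GM}. What appears to be new is the combination of these tools in Propositions \ref{prp_cost} and \ref{prp_path}.

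\section{The set-up}

\subsection{Covers and their spectral gaps}

All surfaces are closed, orientable and hyperbolic, and all covers are finite and Riemannian. Surfaces called $X$ or $Y$ are connected, but those called $Z$ need not be. We let $\lambda_1(Z)$ be the second smallest eigenvalue counted with multiplicity, so that $\lambda_1(Z)=0$ exactly when $Z$ is disconnected. Every real Lipschitz function $f$ on $Z$ then satisfies the \textbf{Poincar\'e inequality}
\begin{equation}\label{eq_poincare}
\int_Z|\nabla f|^2\;\geq\;\lambda_1(Z)\int_Z(f-\bar f)^2,
\end{equation}
where $\bar f$ is the mean of $f$. If $Z$ covers $Y$, then $\lambda_1(Z)\leq\lambda_1(Y)$, because eigenfunctions lift. A cover of $Y$ is \textbf{trivial} if it is a disjoint union of copies of $Y$.

\subsection{The spectral input}

The following is proved in the appendix, by Hide and Magee, to \cite{LM}. It is also contained in \cite[Theorem 1.2]{MPvH}.

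\begin{thm}[Louder--Magee, Hide--Magee]\label{thm_LM}
Every closed connected orientable hyperbolic surface $X$ has a sequence of covers $X_i$, with degrees tending to infinity, such that for every $\delta>0$ and all large enough $i$, the Laplacians of $X_i$ and $X$ have the same eigenvalues in $[0,\frac14-\delta)$, with the same multiplicities.
\end{thm}

In particular, if $0<t<\min\{\lambda_1(X),\frac14\}$, then $X$ has connected covers of arbitrarily large degree whose spectral gap exceeds $t$.

\subsection{The Bolza surface}

We need one arithmetic surface whose spectral gap is at least $\frac14$. The Bolza surface $X_B$ will do. Its fundamental group has finite index in the $(2,3,8)$-triangle group, which is arithmetic \cite{Tak}, and $\lambda_1(X_B)>3.8$ \cite{Jen,SU}. Connected finite covers of $X_B$ are again arithmetic, so Theorem \ref{thm_covers} for $X=X_B$ implies Theorem \ref{thm_main}.

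\section{Eigenfunctions near thin sets}

Let $0<\eps<1$. We call a non-empty closed set $K\subset Y$ \textbf{$\eps$-thin} if
\[
\area\big\{y\in Y:\;\dist(y,K)\leq 2/\eps\big\}\;\leq\;\eps\cdot\area(Y).
\]
Two covers of $Y$ \textbf{differ by a switch over $K$} if their restrictions to $Y-K$ are isomorphic as covers of $Y-K$. The following bound on the cost of a switch does not depend on the degree.

\begin{prp}\label{prp_cost}
If two covers $Z$ and $Z'$ of $Y$ differ by a switch over an $\eps$-thin set $K$, then
\[
\lambda_1(Z')\;\geq\;(1-\eps)\,\lambda_1(Z)-\eps^2.
\]
\end{prp}

\begin{proof}
Write $p:Z'\to Y$ for the covering map. Let $f$ be a real $\lambda_1(Z')$-eigenfunction on $Z'$ with $\int f=0$ and $\int f^2=1$. The function $F(y)=\sum_{z\in p^{-1}(y)}f(z)$ on $Y$ has mean zero and satisfies $\Delta F=\lambda_1(Z')F$. If $F\not\equiv0$, then $\lambda_1(Z')\geq\lambda_1(Y)\geq\lambda_1(Z)$ and there is nothing to prove. So we assume that $f$ sums to zero on every fiber.

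Let $U\subset Y$ be the closed $(2/\eps)$-neighborhood of $K$. Since $\pi/2<2$, there is an $\eps$-Lipschitz function $\theta:Y\to[0,\pi/2]$ that vanishes near $K$ and equals $\pi/2$ outside $U$. We lift $\theta$ to $Z'$ and set
\[
u=f\cos\theta\quad\text{and}\quad v=f\sin\theta.
\]
Then $u^2+v^2=f^2$ and, almost everywhere,
\begin{equation}\label{eq_IMS}
|\nabla u|^2+|\nabla v|^2=|\nabla f|^2+f^2|\nabla\theta|^2\leq|\nabla f|^2+\eps^2f^2.
\end{equation}
We will move $v$ across to $Z$ and push $u$ down to $Y$.

The function $v$ vanishes near $p^{-1}(K)$. Transporting it by the isomorphism over $Y-K$ and extending by zero, we get a Lipschitz function on $Z$ with the same $L^2$-norm and the same energy. This function has mean zero, because $\theta$ is constant on fibers and so $v$ sums to zero on each of them. By \eqref{eq_poincare} on $Z$,
\begin{equation}\label{eq_v}
\int_{Z'}|\nabla v|^2\;\geq\;\lambda_1(Z)\int_{Z'}v^2.
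\end{equation}

Next, define $h:Y\to[0,\infty)$ by $h(y)^2=\sum_{z\in p^{-1}(y)}u(z)^2$, so that $\int_Yh^2=\int_{Z'}u^2$. Locally, $h$ is the Euclidean norm of the vector of values of $u$ on the different sheets. Hence $h$ is Lipschitz and $|\nabla h(y)|^2\leq\sum_{z\in p^{-1}(y)}|\nabla u(z)|^2$ almost everywhere. Moreover $h$ vanishes outside $U$, so Cauchy--Schwarz gives
\[
\int_Y(h-\bar h)^2=\int_Yh^2-\frac{1}{\area(Y)}\Big(\int_Uh\Big)^2\geq\Big(1-\frac{\area(U)}{\area(Y)}\Big)\int_Yh^2\geq(1-\eps)\int_Yh^2.
\]
By \eqref{eq_poincare} on $Y$ and the inequality $\lambda_1(Y)\geq\lambda_1(Z)$,
\begin{equation}\label{eq_u}
\int_{Z'}|\nabla u|^2\;\geq\;\int_Y|\nabla h|^2\;\geq\;(1-\eps)\,\lambda_1(Z)\int_{Z'}u^2.
\end{equation}
Integrating \eqref{eq_IMS} and inserting \eqref{eq_v} and \eqref{eq_u} yields $(1-\eps)\lambda_1(Z)\leq\lambda_1(Z')+\eps^2$.
\end{proof}

\section{Switching to the trivial cover}

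In this section we trivialize the monodromy of a cover one generator at a time. Each step breaks the surface relation, and we repair it using one fixed handle.

\subsection{Commutators}

The repair rests on a classical fact.

\begin{lem}\label{lem_comm}
Every even permutation in $\sym_m$ equals $ABA^{-1}B^{-1}$ for some $A,B\in\sym_m$.
\end{lem}

\begin{proof}
The cycle $x\mapsto x+1$ on $\ZZ/n\ZZ$ is the reflection $x\mapsto j-x$ followed by the reflection $x\mapsto j+1-x$, for any $j$. For odd $n$, both reflections have one fixed point. For even $n$, one has two fixed points and the other has none, and the parity of $j$ decides which. An even permutation has an even number of cycles of even length, so we can take $j=0$ on half of them and $j=1$ on the others. This writes the permutation as $B'B$, where $B$ and $B'$ square to the identity and have equally many fixed points. Then $B'=ABA^{-1}$ for some $A$, and $B=B^{-1}$.
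\end{proof}

\subsection{Switching}

By a \textbf{star} in $Y$ we mean a union of six geodesic segments, each of length at most $\diam(Y)$, that start at a common point.

\begin{prp}\label{prp_path}
For every cover $Z\to Y$ there are covers $Z=Z_0,Z_1,\ldots,Z_k$ of $Y$, all of the same degree, such that $Z_k$ is trivial and, for each $j\geq1$, the covers $Z_{j-1}$ and $Z_j$ differ by a switch over a star.
\end{prp}

\begin{proof}
Let $m$ be the degree of $Z$ and let $P$ be a Dirichlet polygon for $Y$. It is convex, its points lie within $\diam(Y)$ of its center, and $Y$ is obtained by gluing its sides in pairs by isometries. The image of $\partial P$ is a graph $G\subset Y$, whose edges we orient. Going around $\partial P$ spells a cyclic word $W$ in the edges. As $Y$ is orientable, each edge occurs in $W$ once with exponent $1$ and once with exponent $-1$.

A \textbf{labeling} assigns an element of $\sym_m$ to each edge. It defines a cover of $G$ with $m$ numbered sheets over each vertex, in which the label of an edge records how its lifts join the sheets (permutations act on the right). This cover extends over the face $P$ to a cover of $Y$ exactly when the labels satisfy $W=1$. Every cover of $Y$ of degree $m$ arises in this way, and we fix a labeling for $Z$.

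Some two pairs of sides of $P$ are interlaced. Otherwise we could close up $P$ by gluing adjacent sides, one pair at a time, and $Y$ would be a sphere. So, for suitable orientations, there are edges $a$ and $b$ such that
\[
W=a\,w_1\,b\,w_2\,a^{-1}w_3\,b^{-1}w_4,
\]
where the $w_i$ are words in the other edges $c_1,\ldots,c_k$. Here $k\geq2$, since $Y$ has genus at least two.

We claim that, whatever the labels of $c_1,\ldots,c_k$, we can label $a$ and $b$ so that $W=1$. Indeed, the invertible substitution $a=w_3w_2A$, $b=w_1^{-1}Bw_2^{-1}$ gives
\[
W=w_3w_2\cdot ABA^{-1}B^{-1}\cdot w_1w_4,
\]
so we have to solve $ABA^{-1}B^{-1}=(w_1w_4w_3w_2)^{-1}$. The right hand side is an even permutation, because each $c_i$ occurs in it twice. The claim now follows from Lemma \ref{lem_comm}.

For $1\leq j\leq k$, we define $Z_j$ by labeling $c_1,\ldots,c_j$ with the identity, keeping the original labels of $c_{j+1},\ldots,c_k$, and labeling $a$ and $b$ so that $W=1$. For $j=k$ we can and do label $a$ and $b$ with the identity too, so $Z_k$ is trivial.

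The labelings of $Z_{j-1}$ and $Z_j$ agree except on $a$, $b$ and $c_j$. These two covers are thus isomorphic over the graph $G_j$ obtained by removing the interiors of these three edges from $G$. Join the center of $P$ to the midpoints of the six sides that map to $a$, $b$ and $c_j$. The image of these segments is a star $K_j\subset Y$. Pushing radially away from the center of $P$ deformation retracts $Y-K_j$ onto $G$ minus the three midpoints, which in turn deformation retracts onto $G_j$. Hence the isomorphism over $G_j$ extends over $Y-K_j$.
\end{proof}

\section{Building covers with a prescribed bass note}

From now on, $X$ is the surface in Theorem \ref{thm_covers}.

\subsection{Stars are thin}

It remains to check that Proposition \ref{prp_cost} applies to switches over stars.

\begin{lem}\label{lem_diam}
Let $t>0$ and $0<\eps<1$. If $Y$ is a cover of $X$ of sufficiently large degree and $\lambda_1(Y)\geq t$, then every star in $Y$ is $\eps$-thin.
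\end{lem}

\begin{proof}
Let $\beta>0$ be the least area of a ball of radius $1$ in $X$. Each such ball in $Y$ maps onto one in $X$, so it also has area at least $\beta$. Take $x,y\in Y$ at distance $D=\diam(Y)$ and set $f=\dist(x,\cdot)$. One of $\bar f$ and $D-\bar f$ is at least $D/2$, so $|f-\bar f|\geq D/2-1$ on the ball of radius $1$ around $x$ or on the one around $y$. If $D\geq2$, then \eqref{eq_poincare} gives $t\beta(D/2-1)^2\leq\int_Y|\nabla f|^2\leq\area(Y)$. In all cases,
\[
D\leq2+2\sqrt{\area(Y)/(t\beta)}.
\]
The $(2/\eps)$-neighborhood of a star is covered by at most $6(D+1)$ balls of radius $1+2/\eps$. A ball of radius $r$ in $Y$ has area at most $2\pi(\cosh r-1)\leq\pi e^r$. So this neighborhood has area at most $6\pi(D+1)e^{1+2/\eps}$, which is less than $\eps\cdot\area(Y)$ once $\area(Y)$ is large enough in terms of $t$, $\beta$ and $\eps$.
\end{proof}

\subsection{Finishing the proof}

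\begin{proof}[Proof of Theorem \ref{thm_covers}]
Fix $t\in(0,\Lambda)$, and let $\eps\in(0,1)$ be small enough that $(1-\eps)t-\eps^2>0$.

By Theorem \ref{thm_LM} and Lemma \ref{lem_diam}, there is a connected cover $Y\to X$ with $\lambda_1(Y)>t$ in which every star is $\eps$-thin. Since $t<\min\{\lambda_1(Y),\frac14\}$, Theorem \ref{thm_LM} applied to $Y$ gives a cover $Z\to Y$ of degree at least two with $\lambda_1(Z)>t$.

Let $Z=Z_0,\ldots,Z_k$ be the covers from Proposition \ref{prp_path}. The last one is disconnected, so $\lambda_1(Z_k)=0$. Let $j$ be the first index for which $\lambda_1(Z_j)\leq t$. Then $j\geq1$ and $\lambda_1(Z_{j-1})>t$, so Proposition \ref{prp_cost} gives
\[
0\;<\;(1-\eps)\,t-\eps^2\;<\;\lambda_1(Z_j)\;\leq\;t.
\]
In particular, $Z_j$ is a connected finite cover of $X$. Letting $\eps\to0$, we see that $t$ is a limit of spectral gaps in $[0,\Lambda]$ of such covers. As $t\in(0,\Lambda)$ was arbitrary, this proves Theorem \ref{thm_covers}, and with it Theorem \ref{thm_main}.
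\end{proof}

\begin{thebibliography}{MPvH25}

\bibitem[AW23]{AW}
N.~Alon and F.~Wei.
The limit points of the top and bottom eigenvalues of regular graphs.
arXiv:2304.01281, 2023.

\bibitem[BC19]{BC}
C.~Bordenave and B.~Collins.
Eigenvalues of random lifts and polynomials of random permutation matrices.
\emph{Ann. of Math. (2)}, 190(3):811--875, 2019.

\bibitem[Bor81]{Bor}
A.~Borel.
Commensurability classes and volumes of hyperbolic 3-manifolds.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 8(1):1--33, 1981.

\bibitem[CFKS87]{CFKS}
H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon.
\emph{Schr\"odinger operators with application to quantum mechanics and global geometry}.
Springer-Verlag, Berlin, 1987.

\bibitem[EKS84]{EKS}
A.~L. Edmonds, R.~S. Kulkarni, and R.~E. Stong.
Realizability of branched coverings of surfaces.
\emph{Trans. Amer. Math. Soc.}, 282(2):773--790, 1984.

\bibitem[GM83]{GM}
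M.~Gromov and V.~D. Milman.
A topological application of the isoperimetric inequality.
\emph{Amer. J. Math.}, 105(4):843--854, 1983.

\bibitem[HaP26]{HaP}
L.~Hatcher and B.~Petri.
Spectral gaps of double covers of hyperbolic surfaces.
arXiv:2610.07193, 2026.

\bibitem[HM23]{HM}
W.~Hide and M.~Magee.
Near optimal spectral gaps for hyperbolic surfaces.
\emph{Ann. of Math. (2)}, 198(2):791--824, 2023.

\bibitem[HP24]{HP}
W.~Hide and B.~Petri.
Limit points of uniform arithmetic bass notes.
arXiv:2412.15111, 2024.

\bibitem[HPRT25]{HPRT}
W.~Hide, B.~Petri, A.~Roig Sanchis, and J.~Thomas.
Apollonian random manifolds and their bass notes.
arXiv:2512.13139, 2025.

\bibitem[Hub74]{Hub}
H.~Huber.
\"Uber den ersten Eigenwert des Laplace-Operators auf kompakten Riemannschen Fl\"achen.
\emph{Comment. Math. Helv.}, 49:251--259, 1974.

\bibitem[Jen84]{Jen}
F.~Jenni.
\"Uber den ersten Eigenwert des Laplace-Operators auf ausgew\"ahlten Beispielen kompakter Riemannscher Fl\"achen.
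\emph{Comment. Math. Helv.}, 59:193--203, 1984.

\bibitem[Kat72]{Kat}
T.~Kato.
Schr\"odinger operators with singular potentials.
\emph{Israel J. Math.}, 13:135--148, 1972.

\bibitem[LM25]{LM}
L.~Louder and M.~Magee.
Strongly convergent unitary representations of limit groups. With an appendix by W.~Hide and M.~Magee.
\emph{J. Funct. Anal.}, 288, 2025. arXiv:2210.08953.

\bibitem[Mag24]{Mag}
M.~Magee.
The limit points of the bass notes of arithmetic hyperbolic surfaces.
arXiv:2403.00928, 2024.

\bibitem[MPvH25]{MPvH}
M.~Magee, D.~Puder, and R.~van Handel.
Strong convergence of uniformly random permutation representations of surface groups.
arXiv:2504.08988, 2025.

\bibitem[Ore51]{Ore}
O.~Ore.
Some remarks on commutators.
\emph{Proc. Amer. Math. Soc.}, 2:307--314, 1951.

\bibitem[Sar23]{Sar}
P.~Sarnak.
Spectra of locally uniform geometries.
Chern Lectures, U.C. Berkeley, 2023.

\bibitem[SU13]{SU}
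A.~Strohmaier and V.~Uski.
An algorithm for the computation of eigenvalues, spectral zeta functions and zeta-determinants on hyperbolic surfaces.
\emph{Comm. Math. Phys.}, 317:827--869, 2013.

\bibitem[Tak77]{Tak}
K.~Takeuchi.
Arithmetic triangle groups.
\emph{J. Math. Soc. Japan}, 29(1):91--106, 1977.

\end{thebibliography}

\end{document}
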